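\documentclass[12pt]{amsart}

\usepackage{amssymb,amsfonts,amsmath}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{constr}[thm]{Construction}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\NE}{\overline{NE}}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Bl}{Bl}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Mbar}{\overline{M}}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\title{Rational Curves on Coindex 3 Fano Varieties via Connectedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

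\begin{document}

\begin{abstract}
We give a short proof of Jovinelly and Okamura's description of the spaces of rational curves on smooth Fano varieties of coindex 3. The curves through a general point form a dense open subset of an affine cone of polynomial maps, and a theorem of Grothendieck shows that this cone is connected in codimension one. In dimension at least 5 the boundary has codimension at least two, which gives irreducibility in all degrees at once. In dimension 4 the same cone reduces the problem to the monodromy of lines.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Spaces of rational curves on a Fano variety are usually studied by induction on the degree. One analyzes curves of low degree directly, and then uses bend-and-break to degenerate every other family to a union of such curves. This method goes back to \cite{HRS04}, and it has been applied to cubic hypersurfaces \cite{CS09}, Fano threefolds \cite{LT19a, BLRT22, BJ22}, and del Pezzo varieties \cite{Oka22}. Jovinelly and Okamura \cite{JO24} carried it out for smooth Fano varieties of coindex 3. We reprove their two main theorems by a more direct route.

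All varieties are complex. Let $X$ be a smooth Fano variety of dimension $n$ and coindex 3, so that $-K_X=(n-2)H$ with $H$ indivisible. Write $\Mor(\PP^1,X,\alpha)$ for the scheme of maps $f\colon\PP^1\to X$ of numerical class $\alpha$, and call $f$ \emph{free} if $f^*T_X$ is globally generated. The cones of effective and of nef curve classes are $\NE(X)$ and $\Nef_1(X)$. A \emph{line} is a rational curve of $H$-degree one.

\begin{thm}[{\cite[Theorem 1.1]{JO24}}]\label{thm:main1}
Suppose $n\ge 5$, and let $\alpha$ be an integral class in $\NE(X)$. Then $\Mor(\PP^1,X,\alpha)$ is nonempty and irreducible. If $\alpha$ is nef and does not lie on $\partial\NE(X)$, its general member is a free embedding.
\end{thm}

\begin{thm}[{\cite[Theorem 1.2]{JO24}}]\label{thm:main2}
Suppose that $n=4$ and that $X$ is not a product. Let $\alpha$ be an integral class in $\Nef_1(X)\setminus\partial\NE(X)$.
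\begin{enumerate}[(1)]
\item If $H\cdot\alpha\ge2$, exactly one component of $\Mor(\PP^1,X,\alpha)$ has a free embedding as its general member. Each remaining component is non-dominant or consists of multiple covers of lines.
\item If $H\cdot\alpha=1$, then for $X$ general in moduli, $\Mor(\PP^1,X,\alpha)$ is smooth and irreducible, and its general member is free.
\end{enumerate}
\end{thm}

The idea is easiest to see for a smooth hypersurface $X=\{F=0\}$ of index $r$. Fix a very general point $x=[\hat x]$. A map of degree $d$ with $f(\infty)=x$ is a polynomial
\[
f(t)=\hat x\,t^d+a_1t^{d-1}+\dots+a_d
\]
that satisfies $F(f)=0$ and has no zeros. Allowing zeros gives a weighted affine cone $Z$ of expected dimension $rd$. Every rational curve through $x$ is free, so the polynomials without zeros form a smooth open subset of dimension $rd$. Any other point of $Z$ is a map of degree $d-k$ multiplied by a monic polynomial of degree $k\geq 1$. \emph{That map still passes through $x$}, so these points depend on only $r(d-k)+k$ parameters. If $r\ge3$, they have codimension at least two. But $Z$ is connected in codimension one by Grothendieck's connectedness theorem, so it is irreducible.

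Mukai's classification allows us to run this argument on coindex 3 varieties, where $r\ge3$ means exactly $n\ge5$. The proof in \cite{JO24} has four main parts:
\begin{enumerate}[(a)]
\item a classification of subvarieties with large Fujita invariant;
\item irreducibility in low degree for general $X$, using singular degenerations of $X$;
\item a movable bend-and-break theorem, using bounds on all fibers of evaluation maps;
\item a classification of $a$-covers.
\end{enumerate}
For Theorem \ref{thm:main1}, the count above replaces (b), (c) and (d), and we prove directly the part of (a) that remains. For Theorem \ref{thm:main2}, the boundary divisors of $Z$ show how free curves break. We then need only one statement about conics, and neither (a) nor (d). No result of \cite{JO24} is used. We do not reprove its further results on Fujita invariants, Kontsevich spaces and Geometric Manin's Conjecture.

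Several ingredients come from earlier work. The cone $Z$ is a space of based quasimaps, as used by Drinfeld, Givental \cite{Giv96}, and Finkelberg--Mirkovi\'c \cite{FM99}. Browning and Sawin \cite{BS20} study similar spaces with the circle method. For $d=1$ our argument is the classical proof that the lines through a general point form a smooth connected complete intersection. Curves through a general point are also the subject of \cite{Kri26} for del Pezzo varieties, and of \cite{Sph26} after stabilization. We follow \cite{JO24} in viewing $X$ as a complete intersection, and in combining the Fujita invariant method of \cite{LT19a} with the Lefschetz theorem to exclude non-dominant families. Lemma \ref{lem:embedding} is a variant of \cite[Proposition 3.1]{PRT24}, which plays the same role in \cite{JO24}. The gluing and sliding of free curves in Section \ref{sec:fourfolds} is in the spirit of \cite{HRS04, LT19a, BJ22}.

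\subsection{Outline}
Section \ref{sec:prelim} recalls standard results and Mukai's classification. Section \ref{sec:based} contains the main argument. Section \ref{sec:nondominant} excludes non-dominant families when $n\ge5$, and Section \ref{sec:embedded} gives a criterion for a general curve to be embedded. Section \ref{sec:fourfolds} treats fourfolds and is not needed for Theorem \ref{thm:main1}. Both theorems are deduced in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

From now on $X$ is a smooth Fano variety of coindex 3 and dimension $n\ge4$, and $X$ is not a product if $n=4$. We write $r=n-2$ for its index and $\rho$ for its Picard rank, and define the genus $g$ by $H^n=2g-2$. Degrees are measured by $H$. When $\rho=1$ we denote a curve class by its degree. For $x\in X$ set
\[
M_x(\alpha)=\{f\in\Mor(\PP^1,X,\alpha)\mid f(\infty)=x\}.
\]
A component of $\Mor(\PP^1,X,\alpha)$ is \emph{dominant} if its curves cover a dense subset of $X$. We use the following facts without further comment.

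\begin{lem}[{\cite[Section II.3]{Kol96}}]\label{lem:free}
Let $x\in X$ be very general.
\begin{enumerate}[(1)]
\item Every map in $M_x(\alpha)$ is free. Hence $\Mor(\PP^1,X,\alpha)$ is smooth along $M_x(\alpha)$, and $M_x(\alpha)$ is empty or smooth of pure dimension $-K_X\cdot\alpha$. It is empty unless $\alpha$ is nef.
\item A component of $\Mor(\PP^1,X,\alpha)$ is dominant if and only if it meets $M_x(\alpha)$, if and only if its general member is free.
\item The general member of a dominant component avoids a given closed subset of codimension two and is transverse to a given reduced divisor.
\end{enumerate}
\end{lem}

A dense open subset of a dominant component $M$ is dense in $M\cap M_x(\alpha)$ for general $x$. Thus (3) also holds for the general member of each component of $M_x(\alpha)$, provided the subset and the divisor are chosen before $x$.

\begin{thm}[\cite{Tho98, KP01}]\label{thm:homogeneous}
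Let $G_0$ be a projective rational homogeneous variety and $\alpha$ an effective integral curve class. Then $\Mor(\PP^1,G_0,\alpha)$ is nonempty, smooth and irreducible.
\end{thm}

Evaluation at $\infty$ makes this space an equivariant bundle over $G_0$, and parabolic subgroups are connected. So the maps sending $\infty$ to a given point also form an irreducible variety, of dimension $-K_{G_0}\cdot\alpha$.

Our main tool is Grothendieck's connectedness theorem \cite[Expos\'e XIII, Th\'eor\`eme 2.1]{SGA2}, in the graded form given by \cite[Theorem 1.15 and Remark 1.1]{Var09}.

\begin{thm}\label{thm:connected}
Let $W$ be the spectrum of a finitely generated graded domain $\bigoplus_{i\ge0}R_i$ with $R_0=\mathbb C$. Let $Z\subset W$ be the zero set of $e$ homogeneous functions of positive degree. Then any two irreducible components of $Z$ are joined by a chain of components in which consecutive members meet in dimension at least $\dim W-e-1$.
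\end{thm}

\subsection{Mukai's classification}
We state the classification in terms of equations. In the tables, exponents denote repetition.

\begin{thm}[\cite{Muk89}; see also \cite{Wis90, Mel99, BKM25}]\label{thm:mukai}
If $\rho=1$, then $X$ is a complete intersection in a smooth variety $G$ as follows. Either $G$ is a homogeneous variety $G_0\subset\PP^m$, or, when a weight $w$ is listed, $G$ is the total space of $\OO(w)$ on $G_0$. In the latter case $G$ is a weighted cone minus its vertex, and the equations do not all vanish at the vertex.
\[
\begin{array}{c|c|c|c}
g & G_0 & w & \text{degrees of equations}\\ \hline
2 & \PP^n & 3 & 6\\
3 & \PP^{n+1} & 2 & 2,4\\
4 & \PP^{n+2} & & 2,3\\
5 & \PP^{n+3} & & 2,2,2\\
6 & \Gr(2,5) & 1 & 2,1^{6-n}\\
7,8,9,10 & OG_+(5,10),\ \Gr(2,6),\ LG(3,6),\ G_2/P_2 & & 1^{\dim G_0-n}
\end{array}
\]
If $\rho>1$, then $\rho=2$. Either $X$ is the four-dimensional flag variety of $SO(5)$, or $X$ is a complete intersection in a smooth toric variety $G$ as follows.
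\[
\begin{array}{c|c|c|c}
g & G & \text{weights of coordinates} & \text{weights of equations}\\ \hline
7 & \OO(1,1)\text{ on }\PP^2\times\PP^2 & (1,0)^3,(0,1)^3,(1,1) & (2,2)\\
9 & \PP^2\times\PP^3 & (1,0)^3,(0,1)^4 & (1,2)\\
11 & \PP^3\times\PP^3 & (1,0)^4,(0,1)^4 & (1,1)^{6-n}\\
11 & \PP^2\times\PP^4 & (1,0)^3,(0,1)^5 & (0,2),(1,1)^{5-n}\\
12 & \Bl_{\PP^2}\PP^5 & (1,0)^3,(0,1)^3,(1,-1) & (2,0)\\
14 & \Bl_{\PP^1}\PP^5 & (1,0)^2,(0,1)^4,(1,-1) & (1,1)^{5-n}\\
16 & \PP_{\PP^4}(\OO\oplus\OO(1)) & (1,0),(0,1)^5,(1,-1) & (0,2)\\
21 & \PP_{\PP^3}(\OO\oplus\OO(2)) & (1,0),(0,1)^4,(1,-2) & \text{none}
\end{array}
\]
In the first row $X$ is a double cover $y^2=F(u,v)$ of $\PP^2\times\PP^2$.
\end{thm}

For $g=2$, the variety $X$ is a double cover of $\PP^n$ branched along a sextic. For $g=3$, it is a quartic hypersurface or a double cover of a smooth quadric branched along a quartic section. In all cases $|H|$ is basepoint free, so maps of degree one are embeddings. When $\rho=1$, projection to $G_0$ gives a finite morphism $\varphi\colon X\to\PP^m$ with $\varphi^*\OO(1)=H$.

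When $\rho=2$, including for the flag variety, $\Pic X$ has a basis $H_1,H_2$ that generates the nef cone, and $H=H_1+H_2$. The contraction defined by each $H_i$ is either divisorial or a fibration over a base of dimension at least two.

\begin{constr}\label{constr:torsor}
Suppose $X$ is not the flag variety. Then $G$ is the quotient by $T=\mathbb G_m^\rho$ of an open subset of an affine variety $\widehat G$. For $\rho=2$, $\widehat G$ is an affine space. For $\rho=1$, it is the affine cone over $G_0$, multiplied by a line of weight $w$ when $w$ is listed. Denote the weights of the coordinates by $\chi_i$, and the weights of the equations $F_j$ by $\eta_j$. Let $\widehat X\subset\widehat G$ be the zero set of the $F_j$, and let $\widehat X^\circ\subset\widehat X$ be the open set lying over $X$. The tables show the following.
\begin{enumerate}[(1)]
\item The $T$-torsor $\widehat X^\circ\to X$ identifies the character group of $T$ with $\Pic X$. The classes $\chi_i$ and $\eta_j$ are effective, and $-K_X=-K_G|_X-\sum\eta_j$.
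\item A point of $\widehat X$ lies in $\widehat X^\circ$ if and only if some polynomial of weight $H$ is nonzero there.
\end{enumerate}
For $\rho=1$, property (2) says that $\widehat X^\circ=\widehat X\setminus\{0\}$. For projective toric $G$ it holds because the class $(1,1)$ is ample. For the double cover it holds because $u=0$ or $v=0$ forces $y=0$.
\end{constr}

\section{Curves Through a General Point}\label{sec:based}

In this section we prove the following theorem. We assume that $X$ is not the flag variety. Fix a very general point $x\in X$ and a nef integral class $\alpha$, and set $d=H\cdot\alpha$.

\begin{thm}\label{thm:based}
The space $M_x(\alpha)$ is nonempty. If $r\ge3$, it is irreducible.
\end{thm}

We regard $\gamma\in\operatorname{Hom}(\Pic X,\Z)$ as a one-parameter subgroup $s\mapsto s^\gamma$ of $T$. Thus $s^\gamma$ multiplies the $i$th coordinate by $s^{\chi_i\cdot\gamma}$.

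\begin{constr}\label{constr:Z}
Choose $\hat x\in\widehat X^\circ$ over $x$. Let $\A_\alpha$ be the affine space of tuples $f=(f_i)$ of polynomials of the form
\[
f_i(t)=\hat x_i\,t^{\chi_i\cdot\alpha}+(\text{terms of lower degree}).
\]
Grade its coordinate ring by giving the coefficient of $t^{\chi_i\cdot\alpha-k}$ degree $k\ge1$. The corresponding action of $\mathbb G_m$ rescales the parameter $t$.

A map $\PP^1\to X$ of class $\alpha$ is given by binary forms of degrees $\chi_i\cdot\alpha$, uniquely up to $T$. If it sends $\infty$ to $x$, we remove the ambiguity by requiring the leading coefficients to be $\hat x$. This identifies $M_x(\alpha)$ with the set of $f\in\A_\alpha$ such that $f(\A^1)\subset\widehat X^\circ$.

If $\rho=2$, put $W=\A_\alpha$. If $\rho=1$, let $W\subset\A_\alpha$ be the closure of the space of maps to $G$ of degree $d$ that send $\infty$ to $x$. Such a map consists of a map to $G_0$ and, when $w$ is listed, $wd$ arbitrary coefficients. In both cases $W$ is an irreducible $\mathbb G_m$-stable variety of dimension $-K_G\cdot\alpha$; for $\rho=1$ this follows from Theorem \ref{thm:homogeneous}. Define
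\[
Z_\alpha=\{f\in W\mid F_j(f)=0\text{ for all }j\}.
\]
Its points map $\A^1$ to $\widehat X$, and it contains $M_x(\alpha)$ as an open subset.
\end{constr}

\begin{lem}\label{lem:boundary}
Every $f\in Z_\alpha\setminus M_x(\alpha)$ has the form
\[
f=(t-p_1)^{\gamma_1}\cdots(t-p_k)^{\gamma_k}\cdot h,
\]
where $k\ge1$, the points $p_i\in\A^1$ are distinct, $H\cdot\gamma_i\ge1$, and $h\in M_x(\alpha-\sum\gamma_i)$.
\end{lem}

\begin{proof}
We have $t^{-\alpha}f(t)\to\hat x$ as $t\to\infty$. So $f(t)\in\widehat X^\circ$ for all but finitely many $t$, and the induced rational map to $X$ extends to some $h\in M_x(\beta)$. The class $\beta$ is nef, and we regard $h$ as a point of $\A_\beta$. Since $f$ and $h$ lift the same map, $f=\tau h$ for a rational map $\tau\colon\A^1\dashrightarrow T$. Write $\tau=\tau_0\prod(t-p_i)^{\gamma_i}$ with $\tau_0\in T$, the $p_i$ distinct, and $\gamma_i\ne0$. Letting $t\to\infty$ gives $\tau_0=1$ and $\alpha=\beta+\sum\gamma_i$.

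As $\tau$ is not regular at $p_i$, the point $f(p_i)$ is not in $\widehat X^\circ$. By Construction \ref{constr:torsor}(2), some polynomial $P$ of weight $H$ is nonzero at $h(p_i)$, and it vanishes at $f(p_i)$. The order of vanishing of $P(f)$ at $p_i$ is $H\cdot\gamma_i$, so this number is positive.
\end{proof}

\begin{prop}\label{prop:Z}
The cone $Z_\alpha$ has pure dimension $rd$, and
\[
\dim\bigl(Z_\alpha\setminus M_x(\alpha)\bigr)\le rd-(r-1).
\]
Any two components of $Z_\alpha$ are joined by a chain of components in which consecutive members meet in dimension at least $rd-1$.
\end{prop}

\begin{proof}
The polynomial $F_j(f)$ has degree at most $\eta_j\cdot\alpha$, and its top coefficient is $F_j(\hat x)=0$. Its other $\eta_j\cdot\alpha$ coefficients are homogeneous functions of positive degree on $W$. So $Z_\alpha$ is cut out by $e=\sum\eta_j\cdot\alpha$ such functions, and $\dim W-e=-K_X\cdot\alpha=rd$. Hence $Z_\alpha$ contains the vertex of $W$, each of its components has dimension at least $rd$, and Theorem \ref{thm:connected} gives the last assertion.

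For fixed $\gamma_1,\dots,\gamma_k$, Lemma \ref{lem:free}(1) shows that the tuples in Lemma \ref{lem:boundary} form a set of dimension at most
\begin{equation}\label{eq:strata}
r\Bigl(d-\sum H\cdot\gamma_i\Bigr)+k\ \le\ rd-(r-1)\sum H\cdot\gamma_i.
\end{equation}
Countably many such sets cover the boundary, which proves the bound. Since $r\ge2$, it follows that $M_x(\alpha)$ is dense in $Z_\alpha$. So $Z_\alpha$ has pure dimension $rd$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:based}]
The space $M_x(\alpha)$ is dense in the nonempty set $Z_\alpha$. It is smooth, so distinct components of $Z_\alpha$ meet only in the boundary. If $r\ge3$, the boundary has dimension at most $rd-2$, and Proposition \ref{prop:Z} shows that there is only one component.
\end{proof}

\begin{rem}
We did not use the relation $r=n-2$. The same proof shows that every smooth complete intersection of index at least $3$ in projective space has exactly one family of free rational curves in each degree.
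\end{rem}

\section{Non-dominant Families}\label{sec:nondominant}

The goal of this section is the following.

\begin{prop}\label{prop:dominant}
If $n\ge5$ and $\alpha$ is nef, every component of $\Mor(\PP^1,X,\alpha)$ is dominant.
\end{prop}

We need a general result from adjunction theory and two lemmas. For a big and nef divisor $L$ on a smooth projective variety $Y$, the \emph{Fujita invariant} $a(Y,L)$ is the least $a$ such that $K_Y+aL$ is pseudo-effective. Two pairs are \emph{birationally equivalent} if their divisors become numerically equivalent on a common resolution.

\begin{thm}[{\cite{Fuj89, Hor10}; see \cite[Lemma 3.16 and Proposition 3.17]{LT19b}}]\label{thm:adjunction}
Let $k=\dim Y\geq 2$. Then $a(Y,L)\le k+1$. If $a(Y,L)>k$, the pair is birationally equivalent to $(\PP^k,\OO(1))$. If $k-1<a(Y,L)\le k$, it is birationally equivalent to a quadric, a $\PP^{k-1}$-bundle over a curve, or $\PP_{\PP^2}(\OO(2)\oplus\OO^{k-2})$, in each case with the class $\OO(1)$.
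\end{thm}

\begin{lem}\label{lem:codim2}
If $n\ge5$ and $\rho=1$, then $X$ has no subvariety $P$ of codimension two and degree one.
\end{lem}

\begin{proof}
Cutting by general members of $|H|$, we may assume $n=5$. For $g\neq2,3,6$, the Lefschetz theorem gives $H^4(X,\Z)=H^4(G_0,\Z)$. For $g=3$ and $g=6$ it applies after deforming $X$ to a quartic hypersurface or to a quadric section of $\Gr(2,5)$. For $g=2$, a smooth double cover of $\PP^5$ has $b_4=1$ by \cite{Laz80}.

Projective space, $OG_+(5,10)$, $LG(3,6)$ and $G_2/P_2$ each have one Schubert class of codimension two. So $b_4(X)=1$ unless $g=6$ or $8$. When $b_4(X)=1$ we get $[P]=H^2/(2g-2)$, and then $P^2\cdot H=1/(2g-2)$ is not an integer. For $g=6$, every class restricted from $\Gr(2,5)$ to a quadric section has even degree.

For $g=8$, write $[P]=a\sigma_2+b\sigma_{1,1}$ with $a,b\in\Z$. On $\Gr(2,6)$ we have $\sigma_2^2\sigma_1^4=6$ and $\sigma_2\sigma_{1,1}\sigma_1^4=3$, so $\sigma_2\cdot P\cdot H=6a+3b$. But $P$ is a linear $\PP^3$ in $\Gr(2,6)$, so it parameterizes the subspaces lying between fixed subspaces of dimensions $1$ and $5$. Hence $\sigma_2\cdot P\cdot H=1$, which is not divisible by $3$.
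\end{proof}

\begin{lem}\label{lem:divisor}
If $n\ge5$ and $\rho=1$, every prime divisor $Y\subset X$ of degree at most $4$ is smooth in codimension one. Its general curve section is smooth of genus at least two.
\end{lem}

\begin{proof}
Let $Y\in|jH|$. Then $j(2g-2)\le4$, so $(g,j)$ is $(2,1)$, $(2,2)$ or $(3,1)$. A hyperplane section of a smooth quartic has isolated singularities, because the Gauss map is finite.

In the other cases $X$ is a double cover of $\PP^n$ or of a smooth quadric, branched along a smooth divisor $B$ cut out by a form of degree greater than $2j$. So $Y$ is the pullback of a prime divisor $Y_0\in|\OO(j)|$. This is a linear space or an integral quadric, and hence normal. It suffices to show that $B\cap Y_0$ is reduced. By the Lefschetz theorem, $\OO(1)$ generates $\Pic B$. So $B\cap Y_0$ can be non-reduced only if $j=2$ and it is twice a hyperplane section of the sextic $B\subset\PP^n$. No quadric contains $B$, so $Y_0$ would be a double hyperplane, which it is not.

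A general curve section of $Y$ is therefore smooth, with canonical degree $j^2H^n>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dominant}]
We may assume $\alpha\ne0$. Suppose first that $\rho=1$, and that a component $M$ sweeps out a subvariety $Y$ of dimension $k<n$. The general members of $M$ lift to a dominant family of curves $C$ on a resolution $\widetilde Y$. The general member of that family is free, so
\[
r\,H\cdot C+n\ \le\ \dim M\ \le\ -K_{\widetilde Y}\cdot C+k.
\]
Thus $K_{\widetilde Y}+rH$ is negative on the nef class $C$, and $a(\widetilde Y,H)>n-2$.

Apply Theorem \ref{thm:adjunction}. It gives $k\ge n-2$. If $k=n-2$, then $Y$ has degree one. If $k=n-1$ and the pair is birationally equivalent to a $\PP^{n-2}$-bundle over a curve, the image of a general fiber has degree one. Both contradict Lemma \ref{lem:codim2}. In the remaining cases $Y$ is a divisor of degree $1$, $2$ or $4$ with rational curve sections, which contradicts Lemma \ref{lem:divisor}.

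Now suppose $\rho=2$. We show that every map $f$ of class $\alpha$ is free. This is clear for $\PP^3\times\PP^3$, its smooth hyperplane sections, and $\PP^2\times Q^3$, which are homogeneous. The only other case is $X=\Bl_{\PP^1}\PP^5$, with exceptional divisor $E\cong\PP^1\times\PP^3$. The automorphism group is transitive on $X\setminus E$, so $f$ is free unless its image lies in $E$. If it does, $f^*T_X$ is an extension of $\OO_{\PP^1}(E\cdot\alpha)$ by $f^*T_E$, and both are globally generated.
\end{proof}

\section{Embedded Curves}\label{sec:embedded}

In this section we deduce that a general curve is embedded from irreducibility of the family through a general point.

\begin{lem}\label{lem:fibration}
Let $\psi$ be a nonconstant rational map from $X$ to a projective space, and let $D$ be the pullback of the hyperplane class. If $f$ is a general member of a dominant component of $\Mor(\PP^1,X,\alpha)$, then $\psi\circ f$ has degree $D\cdot\alpha$. If $\psi\circ f$ is constant, then $\alpha\in\partial\NE(X)$.
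\end{lem}

\begin{proof}
The base locus of $\psi$ has codimension at least two, so $f$ avoids it. This proves the first claim. The curves in each extremal ray of $\NE(X)$ cover at least a divisor, so some of them are not contained in the base locus. Hence $D$ is a nonzero nef class, which proves the second claim.
\end{proof}

\begin{lem}\label{lem:embedding}
Let $\alpha\notin\partial\NE(X)$, and let $M$ be a dominant component of $\Mor(\PP^1,X,\alpha)$ such that $M\cap M_x(\alpha)$ is irreducible for very general $x$. Then a general $f\in M$ is an embedding.
\end{lem}

\begin{proof}
We may assume $H\cdot\alpha\ge2$, so that $-K_X\cdot\alpha\ge4$. Let $k\geq 1$ be the number of positive summands of $f^*T_X$. For fixed $p\ne q$, the conditions $df(p)=0$ and $f(p)=f(q)$ have codimension at least $k$ among maps with this splitting type. So a general $f$ is an immersion if $k\ge2$ and an embedding if $k\ge3$; compare \cite[Theorem II.3.14]{Kol96}.

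Suppose $k\le2$. Let $S_x$ be the closure of the union of the curves in $M\cap M_x(\alpha)$. It is irreducible by hypothesis. It has dimension $k$, since that is the rank of the evaluation map $H^0(f^*T_X(-\infty))\to T_{f(0)}X$. For general $f\in M$, put $x=f(\infty)$ and $y=f(0)$. We claim that $S_x=S_y$.

If $k=1$, both equal $f(\PP^1)$. If $k=2$, then $f$ is an immersion, and so is birational onto its image. Its deformations sending $\infty$ to $x$ and $0$ to $y$ have dimension at least $-K_X\cdot\alpha-2\ge2$. The reparameterizations of $f$ among them have dimension one. So these deformations sweep out a surface, which lies in both $S_x$ and $S_y$. This proves the claim.

Thus $x\mapsto[S_x]$ is a rational map to the Hilbert scheme of $X$ that contracts a general curve of $M$. It is nonconstant because $x\in S_x\ne X$. This contradicts Lemma \ref{lem:fibration}.
\end{proof}

\section{Fourfolds}\label{sec:fourfolds}

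In this section $n=4$, $X$ is not the flag variety, and $x\in X$ is very general. We determine the set $\Pi_\alpha$ of irreducible components of $M_x(\alpha)$.

\subsection{Sums of components}
Let $\Mbar_x(\alpha)$ be the space of one-pointed genus zero stable maps of class $\alpha$ that send the marked point to $x$; see \cite{FP97}. Call a stable map \emph{free} if all its components are free. The free locus is open, it is smooth as a stack, and maps with irreducible domain are dense in it. We may therefore identify $\Pi_\alpha$ with the set of connected components of the free locus.

Given two nonconstant free pointed maps $f$ and $f'$, attach them at their marked points to a contracted $\PP^1$ carrying a new marked point. Call the result $f\vee f'$. This operation induces an addition $\Pi_\alpha\times\Pi_\beta\to\Pi_{\alpha+\beta}$. It is commutative, and it is associative because $\Mbar_{0,4}$ is connected.

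Let $U\subset X$ be the complement of the union of the non-free lines, a dense open set. A free line has trivial normal bundle, so the pairs $(y,\ell)$ with $y\in U$ and $\ell$ a line through $y$ form a finite \'etale cover $\LL\to U$. Let $\Lambda$ be its fiber over $x$. The elements of $\Lambda$ are the components of degree one.

For $\ell\in\Lambda$, the pointed stable maps of degree $d$ with image $\ell$ are free and form an irreducible proper family of dimension $2d-2$. This is the dimension of the free locus. So they make up the whole component $d\ell$, which is open and closed in the space of pointed stable maps.

\begin{lem}\label{lem:slide}
Let $h\in M_x(\beta)$ be nonconstant, with component $B$, and let $h^*\LL\to h^{-1}(U)$ be the pullback of $\LL$.
\begin{enumerate}[(1)]
\item A stable map obtained by attaching a line to $h$ at a point of $h^{-1}(U)$ lies in $B+\ell$ for some $\ell\in\Lambda$ of the same class as that line.
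\item If $\ell,\ell'\in\Lambda$, viewed as points over $\infty$, lie on the same connected component of $h^*\LL$, then $B+\ell=B+\ell'$.
\end{enumerate}
\end{lem}

\begin{proof}
Attaching the line defines a morphism from the curve $h^*\LL$ to the free locus, and it sends $(\infty,\ell)$ to $h\vee\ell$. Each connected component of $h^*\LL$ contains a point over $\infty$.
\end{proof}

The next lemma takes the place of movable bend-and-break.

\begin{lem}\label{lem:moves}
Suppose $d=H\cdot\alpha\ge2$. Any two distinct elements of $\Pi_\alpha$ are connected by a sequence of moves $B+\ell\rightsquigarrow B+\ell'$, where $\ell,\ell'\in\Lambda$ have the same class $\gamma$ and $B\in\Pi_{\alpha-\gamma}$.
\end{lem}

\begin{proof}
By Proposition \ref{prop:Z}, it suffices to treat distinct components $A,A'$ whose closures in $Z_\alpha$ meet in dimension $2d-1$. The intersection lies in the boundary. By \eqref{eq:strata}, the boundary points with $\sum H\cdot\gamma_i\ge2$ have dimension at most $2d-2$. So do the points $(t-p)^\gamma h$ with $H\cdot\gamma=1$ and $h(p)\notin U$, since each $h$ allows only finitely many such $p$. The intersection therefore contains a point
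\[
f=(t-p)^\gamma h,\qquad H\cdot\gamma=1,\quad h(p)\in U.
\]
Let $B$ be the component of $h$.

Take a one-parameter family in $A$ that tends to $f$ in $Z_\alpha$. Away from $p$, these maps converge to $h$. Their stable limit is thus $h$ with a tree of class $\gamma$ attached at $p$. This tree has degree one, so it is a line through $h(p)$, and it is free. By Lemma \ref{lem:slide}(1), $A=B+\ell$. In the same way $A'=B+\ell'$.
\end{proof}

\begin{lem}\label{lem:monodromy}
Suppose $\Lambda$ contains $N\ge1$ lines of class $\gamma$, and that $N\ge2$ or $\rho=1$. There is a prime divisor $\Delta\subset X$ with the following property. For each $B\in\Pi_\beta$ with $\Delta\cdot\beta>0$, there are distinct $\ell,\ell'\in\Lambda$ of class $\gamma$ such that $B+\ell=B+\ell'$. If $B$ is a line, both can be chosen different from $B$.
\end{lem}

\begin{proof}
Let $\LL_\gamma\subset\LL$ be the part of class $\gamma$. Suppose it is a trivial cover of $U$. Sending a point to the line through it on a chosen sheet defines a rational map $\psi$ on $X$. It contracts the lines of that sheet, and no general line of another sheet. In the notation of Lemma \ref{lem:fibration}, the chosen sheet gives $D\cdot\gamma=0$. But $D\cdot\gamma>0$ if there is a second sheet or if $\rho=1$. So the cover is nontrivial.

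A Fano manifold is simply connected, so $\pi_1(U)$ is normally generated by small loops around the divisorial components of $X\setminus U$. Choose such a component $\Delta$ around which $\LL_\gamma$ has nontrivial monodromy. If $\Delta\cdot\beta>0$, a general $h\in B$ crosses $\Delta$ transversally at a smooth point of $X\setminus U$. Then some connected component of $h^*\LL_\gamma$ has degree at least two, and Lemma \ref{lem:slide}(2) applies. If $B$ is a line, then $B$ itself defines a component of $h^*\LL$ of degree one, so $\ell,\ell'\ne B$.
\end{proof}

\subsection{Picard rank two}

\begin{prop}\label{prop:rank2}
If $\rho=2$ and $\alpha\in\Nef_1(X)\setminus\partial\NE(X)$ is integral, then $M_x(\alpha)$ is nonempty and irreducible.
\end{prop}

\begin{proof}
By Theorem \ref{thm:based} and Lemma \ref{lem:moves}, it suffices to show that $B+\ell=B+\ell'$ whenever $\ell\ne\ell'$ have the same class $\gamma$ and $B\in\Pi_{\alpha-\gamma}$. Since $H=H_1+H_2$, we may assume $H_1\cdot\gamma=0$. The lines of class $\gamma$ through $x$ lie in a general fiber of the contraction defined by $H_1$. This fiber is smooth of dimension at most two and has anticanonical class $2H$. It contains two lines, so it is $\PP^1\times\PP^1$. Hence $\ell$ and $\ell'$ are the only lines of class $\gamma$ in $\Lambda$.

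Let $\Delta$ be as in Lemma \ref{lem:monodromy}. If $\Delta\cdot\gamma>0$, applying that lemma to the line $\ell$ would produce a third line. So $\Delta\cdot\gamma=0$, and $\Delta$ is a positive multiple of $H_1$. Then $\Delta\cdot(\alpha-\gamma)=\Delta\cdot\alpha>0$, and Lemma \ref{lem:monodromy} gives $B+\ell=B+\ell'$.
\end{proof}

\subsection{Picard rank one}

\begin{prop}\label{prop:rank1}
If $\rho=1$ and $d\ge2$, then $\Pi_d$ consists of the components $d\ell$ for $\ell\in\Lambda$ and exactly one other component.
\end{prop}

This will follow formally from the case of conics.

\begin{lem}\label{lem:conics}
If $\rho=1$, then $|\Lambda|\ge3$, and the sum $\ell+\ell'$ is the same for all pairs of distinct lines $\ell,\ell'\in\Lambda$.
\end{lem}

\begin{proof}
The set $\Lambda$ is nonempty by Theorem \ref{thm:based}, and every prime divisor on $X$ is ample. So Lemma \ref{lem:monodromy} gives three distinct lines with
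\begin{equation}\label{eq:triple}
\ell_1+\ell_2=\ell_1+\ell_3.
\end{equation}
It suffices to prove \eqref{eq:triple} for every ordered triple of distinct lines. We express it as a closed condition and then vary $X$.

\emph{Step 1.} For $\lambda\in T_x^*X$, let $D_\lambda\subset\Mbar_x(2)$ be the closed set of maps $f$ with $\lambda\circ df=0$ at the marked point. Suppose $\lambda$ is nonzero on the tangent direction of each line in $\Lambda$. We claim that all maps in $D_\lambda$ are free, and that a triple satisfies \eqref{eq:triple} if and only if
\begin{equation}\label{eq:closed}
\ell_1\vee\ell_2\text{ and }\ell_1\vee\ell_3\text{ lie in the same connected component of }D_\lambda.
\end{equation}

For a map in $D_\lambda$, the marked component has degree $0$ or $2$. So every component passes through $x$, and the map is free. In particular, \eqref{eq:closed} implies \eqref{eq:triple}.

Conversely, assume \eqref{eq:triple}, and let $A\subset\Mbar_x(2)$ be the closure of $\ell_1+\ell_2$. It is an irreducible projective surface disjoint from the components $2\ell$. So its maps are birational onto their images and have no automorphisms. As $\mu$ varies in $T_x^*X$, the expressions $\mu\circ df$ are sections of the cotangent line bundle $L$ of the marked point on $A$. Their base locus consists of the maps with $df=0$ at that point.

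No irreducible $f\in A$ has this property. Otherwise $\varphi\circ f$ would be a double cover of a line, ramified at the marked point. Since $\varphi$ is an immersion at $x$, the map $f$ would not be birational. So the base locus consists of maps $\ell\vee\ell'$, and it is finite and nonempty. It follows that $L$ is nef and $L^2>0$. By the Hodge index theorem on a resolution of $A$, the zero set $D_\lambda\cap A$ is connected. This gives \eqref{eq:closed}.

\emph{Step 2.} If $g\le5$, add one coordinate and one linear equation to the presentation of $X$. Then in every genus the last equation is linear. Let $S$ parameterize triples $(Y,y,\lambda)$, where $Y\subset G$ is a smooth projective complete intersection of the same type as $X$, given with its equations, $y\in Y$, and $\lambda\in T_y^*Y$. We require that all lines through $y$ and all maps in $D_\lambda$ be free. These conditions are open by properness, so $S$ is smooth and irreducible. The ordered triples of distinct lines through $y$ form a finite \'etale cover $S_3\to S$. We claim that $S_3$ is irreducible. The choice of $\lambda$ plays no role in this claim.

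Fix general choices of all equations but the last. They define a smooth Fano fivefold $X'$ of index $3$. By Theorem \ref{thm:based}, the lines through a very general point $y\in X'$ form an irreducible curve. Such a line is determined by its tangent direction, because $\varphi\colon X'\to\PP^m$ is an immersion at $y$. These directions form an irreducible curve $\Gamma\subset\PP(T_yX')$. For a hyperplane section $Y\subset X'$ through $y$, the lines of $Y$ through $y$ correspond to the points of $\Gamma\cap\PP(T_yY)$, and $\PP(T_yY)$ is a general hyperplane when $Y$ is general. The monodromy group of a general hyperplane section of an integral complex projective curve is the full symmetric group \cite[Section III.1]{ACGH85}. This proves the claim.

\emph{Step 3.} The sets $D_\lambda$ form a proper family over $S_3$ with two sections, $\ell_1\vee\ell_2$ and $\ell_1\vee\ell_3$. Condition \eqref{eq:closed} says that these sections agree in the Stein factorization of the family. So it defines a closed subset $R\subset S_3$. For every $Y$, very general $y$ and general $\lambda$, some triple satisfies \eqref{eq:triple}, and this triple lies in $R$ by Step 1. Thus $R$ dominates $S$, and $R=S_3$ by Step 2. Applying Step 1 to $(X,x)$ now gives \eqref{eq:triple} for every triple.
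\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rank1}]
The components $d\ell$ are distinct, so $\Pi_d$ has more than one element. By Lemma \ref{lem:moves}, each element has the form $B+\ell$. By induction, each is a sum of $d$ lines.

Let $C$ be the common sum of two distinct lines. Given $\ell\ne\ell'$, choose a third line $\ell''$. Then
\[
C+\ell=\ell'+\ell''+\ell=C+\ell'.
\]
So, for a fixed $\ell_0\in\Lambda$, every sum of $d$ lines that are not all equal is $C+(d-2)\ell_0$. This component contains a map with reducible image, so it differs from each $d\ell$.
\end{proof}

Finally, a standard incidence argument describes the lines on a general $X$.

\begin{lem}\label{lem:lines}
If $\rho=1$ and the equations of $X$ are general, then $\Mor(\PP^1,X,1)$ is smooth and irreducible, and its general member is free.
\end{lem}

\begin{proof}
Let $V$ be the vector space of systems of equations $F=(F_j)$. The space $P=\Mor(\PP^1,G,1)$ is a vector bundle over $\Mor(\PP^1,G_0,1)$, so it is smooth and irreducible. Forms of positive degree on $\PP^m$ restrict surjectively to a line, and also to a disjoint union of two lines. Hence
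\[
I=\{(f,F)\in P\times V\mid F\circ f=0\}
\]
is a vector bundle over $P$. Likewise, let $J\subset I\times_VI$ be the open set where the two lines have disjoint images in $\PP^m$. Then $J$ is a vector bundle over an open subset of $P\times P$.

By generic smoothness, the general fiber $\Mor(\PP^1,X,1)$ of $I\to V$ is smooth. Free lines on smooth $X$ form an open subset of the irreducible variety $I$, and it is nonempty by Theorem \ref{thm:based}. So they are dense in the general fiber.

Let $M,M'$ be any two components of that fiber, possibly equal. Given $f\in M$, a general member of $M'$ avoids the curve $\varphi^{-1}(\varphi(f(\PP^1)))$. So $J$ meets $M\times M'$. Over a dense open subset of $V$, the condition that two lines lie in the same component of the fiber is open and closed on $J$. It holds somewhere, and $J$ is irreducible, so it holds everywhere. Thus $M=M'$.
\end{proof}

\section{Proof of the Main Theorems}\label{sec:proofs}

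\begin{proof}[Proof of Theorem \ref{thm:main1}]
Suppose $\alpha$ is nef. By Proposition \ref{prop:dominant}, every component of $\Mor(\PP^1,X,\alpha)$ meets $M_x(\alpha)$. Distinct components are disjoint along $M_x(\alpha)$, which is nonempty and irreducible by Theorem \ref{thm:based}. So there is exactly one component, and its general member is free. If $\alpha\notin\partial\NE(X)$, that member is an embedding by Lemma \ref{lem:embedding}.

Suppose $\alpha$ is effective but not nef. Then $\rho=2$ and $X$ is not homogeneous, so $X=\Bl_{\PP^1}\PP^5$ and the exceptional divisor $E$ satisfies $E\cdot\alpha<0$. Every map of class $\alpha$ has image in $E\cong\PP^1\times\PP^3$, where $H_1$ and $H_2$ restrict to the two hyperplane classes. So $\Mor(\PP^1,X,\alpha)$ has the same underlying space as the scheme of maps to $E$ of bidegree $(H_1\cdot\alpha,H_2\cdot\alpha)$. This is a nonempty open subset of a product of projective spaces.
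\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Suppose $\rho=2$. Then $H\cdot\alpha=H_1\cdot\alpha+H_2\cdot\alpha\ge2$, so only (1) arises. The space $M_x(\alpha)$ is nonempty and irreducible, by Theorem \ref{thm:homogeneous} for the flag variety and by Proposition \ref{prop:rank2} otherwise. So there is exactly one dominant component, and Lemma \ref{lem:embedding} applies to it.

Suppose $\rho=1$. Part (2) is Lemma \ref{lem:lines}. For (1), let $d=H\cdot\alpha\ge2$, and let $A$ be the unique element of $\Pi_d$ not of the form $d\ell$, given by Proposition \ref{prop:rank1}. Let $M$ be a dominant component that does not consist of multiple covers of lines. Such covers are then nowhere dense in $M$, and hence in $M\cap M_x(d)$. So $M\cap M_x(d)=A$. Exactly one component of $\Mor(\PP^1,X,d)$ contains $A$, and it does not consist of multiple covers of lines. So $M$ exists and is unique. Its general member is a free embedding by Lemma \ref{lem:embedding}.
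\end{proof}

\begin{thebibliography}{ACGH85}

\bibitem[ACGH85]{ACGH85} E.~Arbarello, M.~Cornalba, P.~A.~Griffiths, and J.~Harris, \emph{Geometry of algebraic curves, Vol.~I}, Springer, 1985.

\bibitem[BJ22]{BJ22} A.~Burke and E.~Jovinelly, \emph{Geometric Manin's Conjecture for Fano 3-folds}, arXiv:2209.05517.

\bibitem[BKM25]{BKM25} A.~Bayer, A.~Kuznetsov, and E.~Macr\`i, \emph{Mukai models of Fano varieties}, arXiv:2501.16157.

\bibitem[BLRT22]{BLRT22} R.~Beheshti, B.~Lehmann, E.~Riedl, and S.~Tanimoto, \emph{Moduli spaces of rational curves on Fano threefolds}, Adv. Math. \textbf{408} (2022).

\bibitem[BS20]{BS20} T.~Browning and W.~Sawin, \emph{A geometric version of the circle method}, Ann. of Math. \textbf{191} (2020).

\bibitem[CS09]{CS09} I.~Coskun and J.~Starr, \emph{Rational curves on smooth cubic hypersurfaces}, Int. Math. Res. Not. (2009).

\bibitem[FM99]{FM99} M.~Finkelberg and I.~Mirkovi\'c, \emph{Semi-infinite flags I. Case of global curve $\PP^1$}, Amer. Math. Soc. Transl. Ser.~2 \textbf{194} (1999).

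\bibitem[FP97]{FP97} W.~Fulton and R.~Pandharipande, \emph{Notes on stable maps and quantum cohomology}, Proc. Sympos. Pure Math. \textbf{62}, Part 2 (1997).

\bibitem[Fuj89]{Fuj89} T.~Fujita, \emph{Remarks on quasi-polarized varieties}, Nagoya Math. J. \textbf{115} (1989).

\bibitem[Giv96]{Giv96} A.~Givental, \emph{Equivariant Gromov--Witten invariants}, Int. Math. Res. Not. (1996).

\bibitem[H\"or10]{Hor10} A.~H\"oring, \emph{The sectional genus of quasi-polarised varieties}, Arch. Math. \textbf{95} (2010).

\bibitem[HRS04]{HRS04} J.~Harris, M.~Roth, and J.~Starr, \emph{Rational curves on hypersurfaces of low degree}, J. Reine Angew. Math. \textbf{571} (2004).

\bibitem[JO24]{JO24} E.~Jovinelly and F.~Okamura, \emph{Rational curves on coindex 3 Fano varieties}, arXiv:2409.00834.

\bibitem[Kol96]{Kol96} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[KP01]{KP01} B.~Kim and R.~Pandharipande, \emph{The connectedness of the moduli space of maps to homogeneous spaces}, in Symplectic geometry and mirror symmetry, World Scientific, 2001.

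\bibitem[Kri26]{Kri26} A.~Krishna, \emph{Pointed evaluation fibers of rational curves on del Pezzo manifolds}, arXiv:2606.30605.

\bibitem[Laz80]{Laz80} R.~Lazarsfeld, \emph{A Barth-type theorem for branched coverings of projective space}, Math. Ann. \textbf{249} (1980).

\bibitem[LT19a]{LT19a} B.~Lehmann and S.~Tanimoto, \emph{Geometric Manin's conjecture and rational curves}, Compos. Math. \textbf{155} (2019).

\bibitem[LT19b]{LT19b} B.~Lehmann and S.~Tanimoto, \emph{On exceptional sets in Manin's conjecture}, Res. Math. Sci. \textbf{6} (2019).

\bibitem[Mel99]{Mel99} M.~Mella, \emph{Existence of good divisors on Mukai varieties}, J. Algebraic Geom. \textbf{8} (1999).

\bibitem[Muk89]{Muk89} S.~Mukai, \emph{Biregular classification of Fano 3-folds and Fano manifolds of coindex 3}, Proc. Natl. Acad. Sci. USA \textbf{86} (1989).

\bibitem[Oka22]{Oka22} F.~Okamura, \emph{The irreducibility of the spaces of rational curves on del Pezzo manifolds}, arXiv:2210.08924.

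\bibitem[PRT24]{PRT24} A.~Patel, E.~Riedl, and D.~Tseng, \emph{Moduli of linear slices of high degree hypersurfaces}, Algebra Number Theory \textbf{18} (2024).

\bibitem[SGA2]{SGA2} A.~Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, 1968.

\bibitem[Sph26]{Sph26} \emph{Stability for holomorphic spheres in rationally connected varieties}, preprint, arXiv:2612.51002.

\bibitem[Tho98]{Tho98} J.~F.~Thomsen, \emph{Irreducibility of $\overline{M}_{0,n}(G/P,\beta)$}, Internat. J. Math. \textbf{9} (1998).

\bibitem[Var09]{Var09} M.~Varbaro, \emph{Gr\"obner deformations, connectedness and cohomological dimension}, J. Algebra \textbf{322} (2009); arXiv:0802.1800.

\bibitem[Wi\'s90]{Wis90} J.~A.~Wi\'sniewski, \emph{Fano 4-folds of index 2 with $b_2\ge2$. A contribution to Mukai classification}, Bull. Polish Acad. Sci. Math. \textbf{38} (1990).

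\end{thebibliography}

\end{document}
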